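# Every locally finite 7-connected-homogeneous graph is connected-homogeneous

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $k$-connected-homogeneous ($k$-CH) if every isomorphism between connected induced subgraphs with at most $k$ vertices extends to an automorphism. It is CH if it is $k$-CH for all $k$. Devillers, Fawcett, Praeger and Zhou proved that finite 7-CH graphs are CH outside one class of graphs. They asked whether there is an absolute constant $A$ such that this class contains no finite $A$-CH graph. We show that there is, and that its least value is $6$. We then prove that every locally finite 7-CH graph, finite or infinite, is CH.

## 1. Introduction

For integers $s,t\ge1$, let $\mathcal C(s,t)$ be the class of connected graphs with no induced 4-cycle in which each neighbourhood is a disjoint union of $t+1$ copies of $K_s$. It contains the infinite tree of cliques $X(s,t)$, in which $t+1$ copies of $K_{s+1}$ meet at each vertex.

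### Previous results

Cameron [3] proved that locally finite 5-homogeneous graphs are homogeneous. Gardiner [9] and Enomoto [8] classified the locally finite CH graphs. We need two facts from their list: each $X(s,t)$ is CH, and a finite CH graph of valency at least 3 has girth at most 5. Gray [11] proved that a connected locally finite 3-CH graph with more than one end is CH.

The strongest known analogue of Cameron's theorem is due to Devillers, Fawcett, Praeger and Zhou [7]. As they note, a connected locally finite 3-CH graph with an edge is either locally connected or locally $(t+1)K_s$ for some $s,t\ge1$. In the latter case, vertices at distance two have a constant number $c_2$ of common neighbours, and $c_2=1$ exactly when the graph lies in $\mathcal C(s,t)$. They prove the following [7, Corollaries 1.3 and 1.5, Theorems 1.6–1.8].

- **(D1)** A connected, locally finite, locally connected 5-CH graph is CH. So is a locally finite 6-CH graph with girth 3 and $c_2>1$.
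- **(D2)** A finite 5-CH graph of girth 4 is CH.
- **(D3)** A finite 7-CH graph of girth at least 5 is CH. There are finite 6-CH graphs that are not CH.
- **(D4)** For $s\ge2$, the class $\mathcal C(s,1)$ contains no finite 6-CH graph.

The classes $\mathcal C(s,t)$ with $s,t\geq 2$ were left open. The paper [7] gives two finite graphs in these classes that are 4-CH but not 5-CH, and poses the following problem.

> **Problem** [7, Problem 1.10]. Is there an absolute constant $A$ such that no class $\mathcal C(s,t)$ with $s,t\ge2$ contains a finite $A$-CH graph?

### New results

**Theorem A.** *For $s,t\ge2$, the only 6-CH graph in $\mathcal C(s,t)$ is $X(s,t)$.*

**Theorem B.** *The class $\mathcal C(2,2)$ contains infinitely many finite 5-CH graphs.*

So the answer to the problem is yes, and the least constant is $A=6$. We also settle the remaining infinite cases.

**Theorem C.** *Every locally finite 7-CH graph is CH. Every locally finite 6-CH graph containing a triangle is CH.*

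By (D3) and Theorem B, neither constant in Theorem C can be lowered.

### Method

We use the idea of Daneshkhah, Devillers and Praeger [6]: subdivide a graph, and read its symmetry as local transitivity at both the old and the new vertices. They insert a vertex into each edge, and we insert one into each maximal clique. We also use their method of forcing large girth by comparing a geodesic with part of a shortest cycle.

The argument in [6] ends with Weiss's bound on arc-transitivity [17]. The local analogue of that bound, due to van Bon and Stellmacher [16], requires finite stabilisers and permits local 9-arc-transitivity. Paths on six vertices give no more than this. We therefore use a different argument, which propagates transitivity on tripods along the subdivision.

Theorem A uses the classification of finite simple groups only through the list of finite 5-transitive groups: $S_n$ ($n\ge5$), $A_n$ ($n\ge7$), $M_{12}$ and $M_{24}$; see [4].

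## 2. The clique subdivision

Let $\Gamma\in\mathcal C(s,t)$. Call its vertices *points* and its maximal cliques *lines*. Each edge lies in a unique line, each line has $s+1$ points, and each point lies on $t+1$ lines. Let $S(\Gamma)$ be the point–line incidence graph. For $s=1$ this is the usual subdivision graph.

Every triangle of $\Gamma$ lies in a line, and $\Gamma$ has no induced 4-cycle. Hence $S(\Gamma)$ has girth at least 10. Conversely, any connected bipartite graph with these valencies and girth at least 10 is $S(\Gamma)$ for its collinearity graph $\Gamma\in\mathcal C(s,t)$.

Let $T$ be the universal cover of $S(\Gamma)$. It is a biregular tree whose vertices have two *types*, points and lines. We have $\Gamma\cong X(s,t)$ exactly when $S(\Gamma)$ is a tree. The *lifted group* of $\Gamma$ is the group of all lifts to $T$ of elements of $\operatorname{Aut}\Gamma$. All groups acting on $T$ below are faithful and preserve types.

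A *pattern* is a finite subtree of $T$ that contains a point and whose leaves are all points. An *embedding* of a pattern is an injective type-preserving graph homomorphism from it into $T$.

**Lemma 2.1.** *Let $\Gamma\in\mathcal C(s,t)$ be $k$-CH. Let $\Pi$ be a pattern with at most $k$ points such that $\operatorname{diam}\Pi+2<\operatorname{girth}S(\Gamma)$. Then the lifted group is transitive on the embeddings of $\Pi$.*

*Proof.* Project an embedding to $S(\Gamma)$. By the girth condition the result is injective, and two of its points are adjacent in $\Gamma$ exactly when they are at distance 2 in $\Pi$. So two embeddings determine an isomorphism between connected induced subgraphs of $\Gamma$. Extend it to an automorphism.

This automorphism also matches the lines, since each line of $\Pi$ has at least two points in $\Pi$. Choose a lift that matches the two embeddings at one vertex. By unique path lifting, it matches them everywhere. ∎

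**Lemma 2.2.** *Let $k\ge2$. Suppose that $G\le\operatorname{Aut}T$ has finite vertex stabilisers and is transitive on the embeddings of each pattern with at most $k$ points. Then there are finite $k$-CH graphs $\Gamma\in\mathcal C(s,t)$ for which $S(\Gamma)$ has arbitrarily large girth.*

*Proof.* The group $G$ is edge-transitive, so $G=G_u*_{G_{uv}}G_v$ for an edge $uv$ [12]. An amalgamated product of two finite groups is residually finite [1].

Fix $m>\max(10,2k)$. Only finitely many elements of $G$ move $u$ or $v$ a distance less than $m$. Choose a normal subgroup $N$ of finite index that contains none of them except $1$. By normality, every nontrivial element of $N$ moves every vertex a distance at least $m$. So $T/N$ is a finite graph of girth at least $m$, covered by $T$. Write $T/N=S(\Gamma)$.

Let $\Lambda$ be a connected induced subgraph of $\Gamma$ with at most $k$ vertices. Its points, together with the lines containing at least two of them, span a connected subgraph of $S(\Gamma)$. This subgraph is a tree because $m>2k$. Its lines correspond to the maximal cliques of $\Lambda$ of size at least 2.

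Hence an isomorphism $\Lambda\to\Lambda'$ extends to the associated trees. Lifting the trees to $T$ gives two embeddings of one pattern. An element of $G$ matching them induces the required automorphism of $\Gamma$. ∎

### Notation

An *$n$-arc* is a non-backtracking walk $\alpha=(v_0,\dots,v_n)$. For an arc of $T$ with $n\ge1$, let $F(\alpha)$ be the set of neighbours of $v_n$ other than $v_{n-1}$. Put
$$W(\alpha)=\bigcup_{w\in F(\alpha)}F(v_n,w).$$
The sets $F(v_n,w)$ are the *blocks* of $W(\alpha)$. Both $F(\alpha)$ and $W(\alpha)$ depend only on the last two vertices of $\alpha$.

We write $G_\alpha$ for the pointwise stabiliser of $\alpha$, and $G_v^{[r]}$ for the pointwise stabiliser of the ball of radius $r$ about $v$.

A *tripod* centred at $v$ is an ordered triple of 2-arcs $(v,w_i,y_i)$ with $w_1,w_2,w_3$ distinct.

**Lemma 2.3.** *The lifted group $G$ of a 6-CH graph in $\mathcal C(s,t)$ has the following properties.*

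- **(T)** *Any two tripods whose centres have the same type are $G$-equivalent.*
- **(L1)** *Each $G_v$ is $\min(5,\deg v)$-transitive on the neighbours of $v$.*
- **(L2)** *For each 2-arc $\alpha$, the group $G_\alpha$ is $\min(4,|F(\alpha)|)$-transitive on $F(\alpha)$.*

*Proof.* Each property follows from transitivity on the embeddings of a finite tree. Attach one new point to each leaf of that tree which is a line. In every case this gives a pattern with at most 6 points and diameter at most 6, and every embedding of the tree extends to the pattern. Since $S(\Gamma)$ has girth at least 10, Lemma 2.1 applies. ∎

## 3. Propagation

In this section $s,t\ge1$, and $G\le\operatorname{Aut}T$ satisfies (T).

**Lemma 3.1.** *Let $\alpha$ be a 2-arc ending at a vertex of valency at least 3. Then $G_\alpha$ is transitive on ordered pairs of elements of $W(\alpha)$ lying in different blocks.*

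*Consequently, let $N$ be a permutation group on $W(\alpha)$ that is normalised by the group induced by $G_\alpha$. If some $N$-orbit meets two blocks, then $N$ is transitive.*

*Proof.* The first statement follows directly from (T). For the second, lying in the same $N$-orbit is a $G_\alpha$-invariant equivalence relation. It holds for one pair from different blocks, and hence for all such pairs. As there are at least two blocks, it holds for all pairs. ∎

**Lemma 3.2.** *Let $\alpha=(v_0,\dots,v_r)$ with $r\ge1$, and suppose that $G_{v_0}^{[r]}$ acts nontrivially on $F(\alpha)$. Let $\sigma$ be the type of $v_r$. Then the following hold for every even $n$ with $2\le n\le r+2$.*

1. *$G$ is transitive on the $n$-arcs whose ends have type $\sigma$.*
2. *For each such arc $\beta$, the group $G_\beta$ induces the same group on $W(\beta)$ as does the stabiliser of the terminal 2-arc of $\beta$.*

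*Proof.* Vertices of type $\sigma$ have valency at least 3, so the case $n=2$ follows from (T). Assume both statements for some even $n\le r$.

The ball of radius $n$ about $v_{r-n}$ lies in the ball of radius $r$ about $v_0$. So $G_{v_{r-n}}^{[n]}$ is nontrivial on $F(\alpha)$. Let $\beta=(u_0,\dots,u_n)$ be any $n$-arc with ends of type $\sigma$. By (1), the group $G_{u_0}^{[n]}$ is nontrivial on $F(\beta)$. It is also normal in $G_\beta$. By (2) and Lemma 3.1,
$$G_{u_0}^{[n]}\text{ is transitive on }W(\beta).\tag{$*$}$$
This proves (1) for $n+2$.

Now apply $(*)$ to the reverse of $\beta$. It shows that $N=G_{u_n}^{[n]}$ is transitive on the backward extensions $\gamma=(u_{-2},u_{-1},u_0,\dots,u_n)$ of $\beta$. Hence $G_\beta=NG_\gamma$. Since $n\ge2$, the group $N$ is trivial on $W(\beta)=W(\gamma)$. So $G_\gamma$ and $G_\beta$ induce the same group on this set. This proves (2) for $n+2$. ∎

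**Proposition 3.3.** *If $G$ satisfies (T) and has an infinite vertex stabiliser, then for every $n$ it is transitive on the $n$-arcs starting at vertices of a given type.*

*Proof.* Suppose that $G_c$ is infinite. The groups $G_c^{[r]}$ have finite index in $G_c$ and trivial intersection. So $G_c^{[r]}\ne G_c^{[r+1]}$ for infinitely many $r$. Thus the hypothesis of Lemma 3.2 holds for arbitrarily large $r$ with one fixed type $\sigma$.

It follows that, for every even $n$, the group $G$ is transitive on the $n$-arcs with ends of type $\sigma$. Any two arcs with the same length and initial type occur in the same position in two such arcs. ∎

Related criteria for vertex-transitive groups are due to Burger and Mozes [2, §3.3] and Trofimov [14, Proposition 3.1].

**Corollary 3.4.** *If $\Gamma\in\mathcal C(s,t)$ is 6-CH and its lifted group has an infinite vertex stabiliser, then $\Gamma\cong X(s,t)$.*

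*Proof.* Since a stabiliser is infinite, one of the two valencies is at least 3. Suppose that $S(\Gamma)$ has a cycle. Traverse it so that the penultimate vertex has valency at least 3. Changing the last step gives an arc with the same length and initial vertex that is not closed. The lifts of these two arcs cannot be equivalent under the lifted group. This contradicts Lemma 2.3 and Proposition 3.3. ∎

## 4. Finite stabilisers and the proof of Theorem A

Theorem A follows from Lemma 2.3, Corollary 3.4 and the next proposition.

**Proposition 4.1.** *Let $s,t\ge2$. If $G\le\operatorname{Aut}T$ satisfies (T), (L1) and (L2), then its vertex stabilisers are infinite.*

*Proof.* Suppose that they are finite. Fix an edge $uv$ and put
$$B=G_{uv},\qquad K_u=G_u^{[1]},\qquad K_v=G_v^{[1]},\qquad F_u=F(v,u),\qquad F_v=F(u,v).$$
For $x\in\{u,v\}$, let $q_x=|F_x|$, so that $\{q_u,q_v\}=\{s,t\}$. Let $L_x\cong B/K_x$ be the group induced by $B$ on $F_x$. By (L1) and the list of 5-transitive groups:

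- If $q_x\le4$, then $L_x=S_{q_x}$.
- If $q_x=q\ge5$, then $L_x$ is $A_q$, $S_q$, $M_{11}$ or $M_{23}$ in its natural action. The group induced by $G_x$ on the neighbours of $x$ is almost simple, and the point stabiliser in its socle is the simple group $\operatorname{Soc}(L_x)$.

The group $\langle G_u,G_v\rangle$ is edge-transitive on $T$. Hence:

**(†)** *A subgroup of $B$ that is normal in both $G_u$ and $G_v$ is trivial.*

**Case 1: $P=O_p(B)\ne1$ for some prime $p$.**

*Step 1: $s,t\le4$, and both are powers of $p$.*

Put $Q_x=P\cap K_x=O_p(K_x)$, which is normal in $G_x$. By (†) we may assume that $P\not\le K_v$. Then $q_v\le4$, the number $q_v$ is a power of $p$, and $P$ induces a regular group on $F_v$.

By Lemma 3.1, $P$ is transitive on $W(u,v)$. The stabiliser in $P$ of any $w\in F_v$ is $Q_v$, so $Q_v$ is transitive on $F(v,w)$. Since $Q_v\trianglelefteq G_v$, it is also transitive on $F_u$. Hence $P\not\le K_u$, and the same conclusions hold at $u$.

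*Step 2: $B/P$ embeds in $S_{s-1}\times S_{t-1}$.*

We use a standard Thompson–Wielandt argument (compare [15]). Put $H=K_u\cap K_v$, and let $M$ be the normal closure of $P$ in $G_v$. Since $[P,K_v]\le Q_v$, the group $M$ centralises $K_v/Q_v$. It is transitive on the neighbours of $v$, because it induces a nontrivial normal subgroup of a 2-transitive group. Hence $G_v=MB$ normalises $HQ_v$, and so it normalises $O^p(HQ_v)=O^p(H)$.

The same holds for $G_u$. By (†), $O^p(H)=1$, so $H$ is a $p$-group. Therefore the kernel of
$$B\longrightarrow S_s/O_p(S_s)\times S_t/O_p(S_t)\cong S_{s-1}\times S_{t-1}$$
is a normal $p$-subgroup containing $P$, and so equals $P$.

*Step 3: the contradiction.*

Let $Y=\Omega_1(Z(P))$, a nontrivial elementary abelian normal subgroup of $B$. Among arcs beginning with $(u,v)$ or $(v,u)$, choose a shortest one $\alpha=(v_0,\dots,v_r)$ such that $Y$ does not fix $F(\alpha)$ pointwise. Then $Y$ fixes every vertex within distance $r-1$ of $\{u,v\}$. In particular $Y\trianglelefteq G_\alpha$ and $Y\le G_{v_1}^{[r-1]}$.

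Let $X$ be the group induced by $G_\alpha$ on $W=W(\alpha)$. We claim that $X$ contains the group induced by the stabiliser of some 2-arc ending in $(v_{r-1},v_r)$. This is clear if $r\le2$. If $r\ge3$, let $n$ be the even member of $\{r,r+1\}$. Extend $\alpha$ backwards, if necessary, to an $n$-arc $\beta$. Since $G_\beta\le G_\alpha$, the claim follows from Lemma 3.2 applied to $(v_1,\dots,v_r)$.

By Lemma 3.1, $Y$ induces a transitive group $V$ on $W$. Being abelian, $V$ is regular and is its own centraliser in $\operatorname{Sym}(W)$. So $P\cap G_\alpha$, which contains and centralises $Y$, induces exactly $V$.

Identify $W$ with $V$, written additively. Then $X=V\rtimes X_0$ with $X_0\le \mathrm{GL}(V)$. By Step 2, $X_0\cong X/V$ is a quotient of a subgroup of $S_{s-1}\times S_{t-1}$.

The blocks are the cosets of a subgroup $U\le V$. Put $a=|V:U|$ and $b=|U|$, so that $(a,b)$ is $(s,t)$ or $(t,s)$. By the claim and Lemma 3.1, $X_0$ is transitive on $V\setminus U$. Thus $(a-1)b$ divides $(a-1)!\,(b-1)!$. This excludes $(a,b)=(2,2)$, $(2,4)$ and $(3,3)$. So $p=2$, $a=4$ and $b\in\{2,4\}$.

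A Sylow 2-subgroup of $X_0$ is now elementary abelian of order at most $b$. The orbit $V\setminus U$ has length $3b$, so its point stabilisers have odd order.

On the other hand, the claim and (L2) show that $X$ induces $S_4$ on the blocks. So $X_0$ induces $\mathrm{GL}_2(2)$ on $V/U$, and some involution $g\in X_0$ is nontrivial on $V/U$. Choose $y\in V$ with $y+g(y)\notin U$. Then $g$ fixes the element $y+g(y)$ of $V\setminus U$, a contradiction.

**Case 2: $O_p(B)=1$ for every prime $p$.**

Here $\operatorname{Soc}(B)\ne1$ is the product of all simple subnormal subgroups of $B$, and these are nonabelian. If it lay in $K_u\cap K_v$, it would equal both $\operatorname{Soc}(K_u)$ and $\operatorname{Soc}(K_v)$, contrary to (†). So we may assume that some minimal normal subgroup $C$ of $B$ satisfies $C\cap K_v=1$. Then $C$ centralises $K_v$ and embeds in $L_v$. In particular $q_v\ge5$.

Let $D=C_{G_v}(K_v)$, a nontrivial normal subgroup of $G_v$. The group $D\cap K_v=Z(K_v)$ is abelian and normal in $B$, so it is trivial. Hence $J=\operatorname{Soc}(D)$ is normal in $G_v$, and it acts faithfully on the neighbours of $v$ as the socle of the group induced by $G_v$. Its subgroup $J_u$ is simple and normal in $B$, and it maps isomorphically onto $\operatorname{Soc}(L_v)$.

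By Lemma 3.1, $J_u$ is transitive on $W(u,v)$. So $J_w$ is nontrivial on $F(v,w)$ for $w\in F_v$. Conjugating in $G_v$, we see that $J_u$ is nontrivial on $F_u$. Thus $J_u$ also maps isomorphically onto $\operatorname{Soc}(L_u)$. The socle determines the degree in our list, so $q_u=q_v=:q$.

Both $L_u$ and $L_v$ are almost simple, and both $K_u$ and $K_v$ meet $J_u$ trivially. Therefore $K_u=C_B(J_u)=K_v$, and this group is trivial by (†). So $B$ is $A_q$, $S_q$, $M_{11}$ or $M_{23}$.

If $q\ne6$, then all subgroups of index $q$ in $B$ are conjugate. The stabiliser in $B$ of a vertex of $F_u$ then fixes a vertex of $F_v$, contrary to (L2). If $q=6$, then $|B|\le720$. But by Lemma 3.1, $B$ is transitive on the $36\cdot30=1080$ ordered pairs from different blocks of $W(u,v)$. This is a contradiction. ∎

## 5. Proof of Theorem C

A graph is $k$-CH exactly when its components are isomorphic $k$-CH graphs. So let $\Gamma$ be connected and locally finite, with at least one edge. Suppose that it is $k$-CH, where $k=6$ if $\Gamma$ has a triangle and $k=7$ otherwise. By (D1), we may assume that either $\Gamma$ is triangle-free with $c_2\ge2$, or $\Gamma\in\mathcal C(s,t)$ for some $s,t$.

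**Triangle-free graphs with $c_2\ge2$.** By (D2) it suffices to show that $\Gamma$ is finite. This follows from a known counting argument (compare Terwilliger [13]).

For vertices $x,y$ at distance $i\geq 1$, let $C(x,y)$ be the set of neighbours of $y$ at distance $i-1$ from $x$. Let $i\ge2$ and $y'\in C(x,y)$. Each vertex of $C(x,y')$ has exactly $c_2-1$ neighbours in $C(x,y)\setminus\{y'\}$. Each vertex of $C(x,y)\setminus\{y'\}$ is at distance two from $y'$ and shares the neighbour $y$ with it, so it has at most $c_2-1$ neighbours in $C(x,y')$.

Hence $|C(x,y)|\ge|C(x,y')|+1$, and by induction $|C(x,y)|\ge i$. The diameter is therefore at most the valency, and $\Gamma$ is finite.

**Graphs in $\mathcal C(s,t)$.** If $s,t\ge2$, apply Theorem A. If $s=t=1$, then $\Gamma$ is a cycle or a two-way infinite path, and is CH. So suppose that exactly one of $s,t$ equals 1.

Finite graphs are covered by (D3) and (D4), and infinite stabilisers by Corollary 3.4. It remains to exclude an infinite $\Gamma$ whose lifted group has finite stabilisers.

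We first bound the girth, following the idea of [6, Lemma 4.5]. Since $\Gamma$ has geodesics of every length and is $k$-CH, every induced path with at most $k-1$ edges is a geodesic. A shortest cycle of $S(\Gamma)$, of length $2n\ge10$, gives an induced $n$-cycle in $\Gamma$. That cycle contains an induced path with $\lfloor n/2\rfloor+1$ edges which is not a geodesic. Hence $n\ge2k-2$, and
$$\operatorname{girth}S(\Gamma)\ge4k-4>2k.$$

A pattern with at most $k$ points has diameter at most $2k-2$. So Lemmas 2.1 and 2.2 produce finite $k$-CH graphs in $\mathcal C(s,t)$ whose subdivisions have arbitrarily large girth.

If $t=1$, this contradicts (D4). If $s=1$, these graphs have valency at least 3 and arbitrarily large girth, and they are CH by (D3). This contradicts the Gardiner–Enomoto classification. ∎

## 6. Proof of Theorem B

We construct a group acting on the cubic tree that satisfies the hypothesis of Lemma 2.2 with $k=5$. It comes from an explicit model of Goldschmidt's largest amalgam $G_5^1$ [10]. The local arc-transitivity of Goldschmidt's amalgams is tabulated in [5]. We need transitivity on branching patterns as well, and we verify everything directly.

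### The amalgam

Let $R=(\mathbb Z/4\mathbb Z)[\omega]$, where $\omega^2+\omega+1=0$. This ring has 16 elements and 12 units, and $R/2R=\mathbb F_4$. Let $x\mapsto\bar x$ be its automorphism with $\bar\omega=\omega^2$. Put $\delta=1+2\omega=\omega-\bar\omega$, so that $\delta^2=1$ and $\bar\delta=-\delta$. Maps are composed from right to left.

Let $P_1$ be the group of the 384 maps
$$h:x\mapsto\lambda x^\epsilon+g\qquad(\lambda\in R^\times,\ g\in R),$$
where $\epsilon$ is the identity or the bar map. Write $\tau_g(x)=x+g$ and $\rho_c(x)=c-x$. Then
$$h\tau_ch^{-1}=\tau_{\lambda c^\epsilon},\qquad h\rho_ch^{-1}=\rho_{\lambda c^\epsilon+2g}.\tag{1}$$

The four-group $V=\{\tau_g:g\in2R\}$ is normal in $P_1$, and $P_1$ induces $S_3$ on its involutions. Let $z=\tau_2$ and $B=C_{P_1}(z)$. Then $B$ consists of the 128 maps with $\lambda\equiv1\pmod 2$. Consider the following elements of $B$:
$$\mathbf i(x)=\bar x+1,\qquad \mathbf k=\tau_\delta,\qquad f(x)=\delta x+\omega,\qquad \rho=\rho_\omega .$$

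Direct substitution gives these facts.

- We have $\mathbf i^2=\mathbf k^2=f^2=z$ and $\mathbf i\mathbf k\mathbf i^{-1}=\mathbf k^{-1}$. So $E=\langle\mathbf i,\mathbf k\rangle$ is a quaternion group of order 8. Put $\mathbf j=(\mathbf i\mathbf k)^{-1}$, so that $\mathbf i\mathbf j=\mathbf k$.
- The conjugates $\mathbf i'=f\mathbf if^{-1}$ and $\mathbf k'=f\mathbf kf^{-1}$ are $x\mapsto-\bar x+2\omega$ and $\tau_1$. Both centralise $E$, and $\mathbf i\mathbf i'=\rho_{-\delta}$.
- Conjugation by $\rho$ sends $\mathbf i,\mathbf j,\mathbf k,f$ to $\mathbf j^{-1},\mathbf i^{-1},\mathbf k^{-1},f^{-1}$ respectively.

Thus $E$ and $E'=fEf^{-1}$ generate a central product of order 32, and $f$ interchanges the two factors. So $Q=\langle E,f\rangle$ has order 64. The relations of $E$, together with $f^2=z$ and $[E,fEf^{-1}]=1$, define a group of order at most 64. They therefore present $Q$.

It follows that the automorphism $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$ of $E$ extends to an automorphism $\theta$ of $Q$ that has order 3 and fixes $f$. Checking on generators shows that conjugation by $\rho$ inverts $\theta$.

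The involution $\rho$ normalises $E$ but not $\langle\mathbf i\rangle$, whereas $N_Q(E)=EE'$ normalises $\langle\mathbf i\rangle$. So $\rho\notin Q$, and $B=Q\rtimes\langle\rho\rangle$. Define
$$P_2=Q\rtimes\langle\theta,\rho\rangle\cong Q\rtimes S_3 .$$
This group contains $B$ with index 3 and centralises $z$.

The group $P_1*_BP_2$ acts on its Bass–Serre tree $T$, which is cubic [12]. Let $G$ be the induced group of automorphisms. Take the cosets of $P_1$ as points and the cosets of $P_2$ as lines. Let $o$ and $\ell_0$ be the base point and base line.

### Coordinates near $o$

For a point $x=go$ put $V_x=gVg^{-1}$, and for a line $\ell=g\ell_0$ put $z_\ell=gzg^{-1}$. These are well defined. The map $\ell\mapsto z_\ell$ is a bijection from the lines through $x$ to the involutions of $V_x$.

The points on $\ell_0$ are $o$, $\theta o$ and $\rho\theta o$. Since $V=\langle z,\mathbf k\mathbf k'\rangle$, we obtain, using (1),
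$$V_{\theta o}=\langle z,\mathbf i\mathbf i'\rangle=\{1,z,\rho_\delta,\rho_{-\delta}\},\qquad V_{\rho\theta o}=\{1,z,\rho_1,\rho_{-1}\}.$$

Conjugating by powers of $x\mapsto\omega x$ shows that the twelve lines $\ell$ at distance 3 from $o$ are labelled bijectively by the units $c\in R^\times$, through $z_\ell=\rho_c$. Two of these lines share a point exactly when their labels are opposite. They lie beyond the same line through $o$ exactly when their labels are congruent modulo 2. By (1), an element $h\in P_1$ acts on labels by
$$c\mapsto\lambda c^\epsilon+2g.\tag{2}$$

### Transitivity on patterns

**(a) Tripods centred at points.** The six points at distance 2 from $o$ correspond to the pairs $\{\pm c\}$. There are two pairs in each nonzero residue class, and $P_1$ induces $S_3$ on the three classes.

By (2), $\tau_1$ fixes both pairs in the class of 1 and interchanges the two pairs in each other class. The map $x\mapsto\delta x$ interchanges the two pairs in all three classes. So $P_1$ induces the full group $S_2\wr S_3$ on these six points. Hence $G$ is transitive on tripods centred at points.

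**(b) 8-arcs between points.** We may assume that the arc is
$$(x_0,\ell_1,x_2,\ell_3,o,\ell_5,x_6,\ell_7,x_8).$$
Its inner 6-arc is determined by the labels $(c,c')$ of $\ell_1$ and $\ell_7$, which are incongruent modulo 2. Using $P_1$, we may assume that $(c,c')\equiv(1,\omega)$.

The map $x\mapsto(1+2\mu)x+g$ adds $\bigl(2(\mu+g),\,2(\mu\omega+g)\bigr)$ to $(c,c')$. Every element of $2R\times2R$ has this form. So $P_1$ is transitive on the inner 6-arcs.

Next, for units $c$ and $d$, the map $\rho_c$ sends the label $d$ to $2c-d$. This equals $d$ if $c\equiv d\pmod2$, and lies outside $\{\pm d\}$ otherwise. Any ordered pair of lines at distance 2 or 4 can be moved so that the first is at distance 3 from $o$ and the second passes through $o$. Therefore each $z_\ell$ fixes all vertices within distance 4 of $\ell$, and acts nontrivially on the points of every line at distance 4 from $\ell$.

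In our arc, $z_{\ell_3}$ therefore moves only $x_8$, and $z_{\ell_5}$ moves only $x_0$. So the four extensions of the inner 6-arc are equivalent. Hence $G$ is transitive on 8-arcs starting at points, and therefore on $n$-arcs starting at points for every $n\le8$.

**(c) Forks.** A *fork* is a pattern consisting of a 6-arc with points $x_0,x_2,x_4,x_6$, the third line through $x_2$, and one more point on that line.

Let $A$ be the stabiliser of a 4-arc with points $x_0,x_2,x_4$, and let $\ell$ be the third line through $x_2$. By (a), $A$ interchanges the two other points of $\ell$.

Extend the 4-arc to an 8-arc with ends $x_{-2}$ and $x_6$. By (b), $A_{x_{-2}}$ is transitive on the choices for $x_6$, so $A=A_{x_{-2}}A_{x_6}$. One of these two factors must interchange the two other points of $\ell$. Each factor is the stabiliser of a 6-arc which, suitably oriented, has $x_2$ as its second point. Together with (b), this gives transitivity on the embeddings of a fork.

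**(d) All patterns with at most five points.** Suppose that some line has three neighbours in the pattern. One of them is a leaf, since otherwise there would be at least six points. Deleting that leaf gives a smaller pattern, and its embeddings extend uniquely because $T$ is cubic.

So we may assume that every line has exactly two neighbours in the pattern. The pattern is then the subdivision of a tree with at most five vertices and maximum valency at most 3. It is therefore a path of length at most 8, a tripod centred at a point, or a fork. These are covered by (b), (a) and (c).

Lemma 2.2 now gives finite 5-CH graphs in $\mathcal C(2,2)$ whose subdivisions have arbitrarily large girth. In particular there are infinitely many of them. ∎
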